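\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand\trop{\mathbb{T}}
\newcommand\ut[1]{\mathcal{UT}_{#1}(\trop)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\wid}{wd}

\begin{document}
\title[Shortest upper triangular tropical matrix identities]{The length of the shortest upper triangular tropical matrix identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the shortest nontrivial identity of the semigroup $\ut{n}$ of $n\times n$ upper triangular tropical matrices has length $n\cdot 2^{\Theta(\sqrt{\log n})}$. The earlier bounds were exponential from above and linear from below. Our upper bound is an explicit identity in two letters. Our lower bound holds over every alphabet, and is obtained by constructing vertices of the lattice polytopes which Johnson and Tran attach to a word. It follows that the plactic monoid of rank $n$ satisfies an identity of length $n^{2+o(1)}$. We also disprove, for every $n\geq3$, the two conjectures by which Johnson and Tran proposed to extend their Structural Theorem beyond $n=2$.
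\end{abstract}
\maketitle

\section{Introduction}
Let $\trop=\mathbb{R}\cup\{-\infty\}$ be the tropical semifield, in which the sum of two elements is their maximum and the product is their ordinary sum. The $n\times n$ matrices over $\trop$ with all entries below the diagonal equal to $-\infty$ form a multiplicative semigroup $\ut{n}$. Two words $w,v$ over an alphabet $\Sigma$ form an identity for $\ut{n}$, written $w\sim_n v$, if they take the same value whenever their letters are replaced by elements of $\ut{n}$. The identity is nontrivial if $w\neq v$. Its two sides always have the same length, and we put
$$L(n)=\min\{|w| : w\sim_n v \mbox{ for some } v\neq w\},$$
where the alphabet is arbitrary.

Clearly $L(1)=2$. Since $\ut{2}$ has the same identities as the bicyclic monoid \cite{DJK}, Adjan's theorem \cite{Adjan} gives $L(2)=10$. Johnson and Tran \cite[Theorem 1.3]{JT} proved that $L(3)=22$, by translating identities into equalities of lattice polytopes and carrying out an exhaustive search. For general $n$, nontrivial identities have been constructed in \cite{I14,O15,Taylor,CKKMO}, and all of these have length exponential in $n$. For instance, those of \cite{CKKMO} have length $2\cdot5^{n-1}$. Izhakian and Merlet \cite{IM} record the length $2^{n+o(n)}$ for those of \cite{I14}, and note in their Remark 3.8 that shorter ones would improve their bound for full matrix semigroups. In the other direction, $\sim_n$-equivalent words have the same factors of length less than $n$ \cite[Lemma 2.1]{Aird1}, so $L(n)\geq n$. We know of no earlier subexponential upper bound, and of no superlinear lower bound.

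Our main result determines $\log (L(n)/n)$ up to a constant factor. All logarithms are to base $2$.

\begin{theorem}\label{thm:main}
We have $L(n)=n\cdot2^{\Theta(\sqrt{\log n})}$. More precisely:
\begin{itemize}
\item[(i)] for every $n\geq2$, the semigroup $\ut{n}$ satisfies an explicit nontrivial identity in two letters of length at most
$$250\,n\,\sqrt{\log n}\;2^{\sqrt{2\log n}};$$
\item[(ii)] for all sufficiently large $n$, every nontrivial identity for $\ut{n}$, over any alphabet, has length at least
$$n\cdot 2^{\frac1{20}\sqrt{\log n}}.$$
\end{itemize}
\end{theorem}

Thus $L(n)=n^{1+o(1)}$, and yet $L(n)$ eventually exceeds $n(\log n)^C$ for every constant $C$.

The theorem transfers to the plactic monoid $\mathcal{P}_n$ of rank $n$. Johnson and Kambites \cite{JK} proved that every identity of $\mathcal{P}_n$ holds in $\ut{n}$, and that every identity of $\ut{\lfloor n^2/4\rfloor+1}$ holds in $\mathcal{P}_n$. Further identities for $\mathcal{P}_n$ appear in \cite{Aird2}, and it is shown in \cite[Proposition 3.1]{CKKMO} that there are no nontrivial ones of length at most $n$. Combining \cite{JK} with Theorem \ref{thm:main} immediately gives the following.

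\begin{corollary}
For all sufficiently large $n$, the length of the shortest nontrivial identity of $\mathcal{P}_n$ lies between $n\cdot2^{\frac1{20}\sqrt{\log n}}$ and $n^2\cdot2^{O(\sqrt{\log n})}$.
\end{corollary}

Our second result concerns the Structural Theorem \cite[Theorem 1.1]{JT}. That theorem says that each $\sim_2$-class of words in two letters is an interval in a lattice of staircase paths. In particular, each class is connected by swaps of adjacent letters. Johnson and Tran conjectured that this connectivity persists for all $n$ \cite[Conjecture 6.2]{JT}. They also made the weaker conjecture that a word in two letters is alone in its $\sim_n$-class whenever no single swap keeps it in that class \cite[Conjecture 6.3]{JT}. Both statements fail for every $n\geq 3$.

\begin{theorem}\label{thm:swap}
For each $n\geq3$ there are distinct words $w,v\in\{a,b\}^+$ of length $n^{1+o(1)}$ such that $w\sim_n v$, but $w'\not\sim_3 w$, and hence $w'\not\sim_n w$, for every $w'$ obtained from $w$ by swapping two distinct adjacent letters.
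\end{theorem}

In Section \ref{sec:background} we recall the polyhedral description of $\sim_n$, and show that an identity can be cut at a vertex of one of its polytopes. Section \ref{sec:upper} contains the construction. In Section \ref{sec:markers} we introduce markers, which are patterns that give rise to vertices, and we turn a short identity into a periodic word in which all markers are frequent. In Section \ref{sec:lower} we construct infrequent markers, and so obtain the lower bound. Theorem \ref{thm:swap} is proved in Section \ref{sec:swap}, and Section \ref{sec:summary} states the question that remains open.

\subsection*{Notations}
Alphabets are finite. The $i$-th letter of a word $w$ is $w_i$, its length is $|w|$, and its \emph{content} is the vector $(|w|_a:a\in\Sigma)$ counting each letter. For an interval $I$ of positions, $w[I]$ is the corresponding factor. All intervals consist of integers. A positive integer $p$ is a \emph{period} of a finite or infinite word $w$ if $w_i=w_{i+p}$ whenever both are defined. The \emph{density} of a periodic subset of $\mathbb{Z}$ is the proportion of integers that it contains. Results of \cite{JT} are numbered as in the arXiv version.

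\section{Background}\label{sec:background}
An \emph{embedding} of $u\in\Sigma^d$ in $w$ is a vector $(\pi_1<\dots<\pi_d)$ of positions with $w_{\pi_k}=u_k$ for all $k$. It determines a factorisation $w=x_1u_1x_2u_2\cdots x_du_dx_{d+1}$. List the contents of $x_1,\dots,x_d$ as a point of $\mathbb{R}^{d|\Sigma|}$, and let $N_u(w)$ be the convex hull of these points over all embeddings. This is the Newton polytope of the polynomial $g_u^w$ of \cite{JT}.

\begin{theorem}[{\cite[Theorem 2.4]{JT}}, building on {\cite[Theorem 5.2]{DJK}}]\label{thm:signature}
Let $n\geq2$. Then $w\sim_n v$ if and only if $N_u(w)=N_u(v)$ for all $u$ with $1\leq|u|\leq n-1$.
\end{theorem}

For the lower bound we need only an affine image of $N_u(w)$, namely the convex hull $\Delta_u(w)\subseteq\mathbb{R}^{|u|}$ of the embeddings themselves. For real $d\geq0$, write $w\approx_d v$ if $|w|=|v|$ and $\Delta_u(w)=\Delta_u(v)$ whenever $1\leq|u|\leq d$. We have $\pi_k=k+|x_1|+\dots+|x_k|$, and $|w|$ is the largest point of $\bigcup_{a\in\Sigma}\Delta_a(w)$. Hence
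\begin{equation}\label{eqn:project}
w\sim_n v\quad\mbox{implies}\quad w\approx_{n-1}v .
\end{equation}

A set $C$ of positions of $w$, listed in increasing order, is an embedding of the word $u$ which it spells. Call $C$ \emph{extreme} if it is empty or is a vertex of $\Delta_u(w)$. A \emph{gap} of $C$ is a maximal interval of positions of $w$ disjoint from $C$.

\begin{lemma}\label{lem:cut}
Suppose that $w\approx_d v$.
\begin{itemize}
\item[(i)] A union of two extreme sets of $w$ is extreme.
\item[(ii)] If $C$ is extreme in $w$ and $|C|\leq d$, then $w$ and $v$ agree on $C$, and $w[I]\approx_{d-|C|}v[I]$ for every gap $I$ of $C$.
\item[(iii)] The words $w$ and $v$ have the same prefixes, and the same factors, of length at most $d$. In particular, if $w\neq v$ then $|w|>d$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write the union as a convex combination of embeddings with positive coefficients. Projecting to the coordinates of either set shows that all these embeddings agree with the union in those coordinates.

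(ii) The vertex $C$ of $\Delta_u(w)$ is a vertex of $\Delta_u(v)$, and so is an embedding of $u$ in $v$. Given $u'$ with $1\leq |u'|\leq d-|C|$, form $u''$ by inserting $u'$ into $u$ at the place corresponding to $I$. Consider the points of $\Delta_{u''}(w)$ whose $u$-coordinates equal $C$. As $C$ is a vertex, they are the convex combinations of the embeddings having this property. They therefore form a translated copy of $\Delta_{u'}(w[I])$. The same holds for $v$, with the same translation, and $\Delta_{u''}(w)=\Delta_{u''}(v)$.

(iii) Each set $\{1,\dots,k\}$ is extreme, which deals with prefixes. A word $u$ of length $k$ is a factor of $w$ if and only if $\pi_k-\pi_1$ has minimum $k-1$ on $\Delta_u(w)$.
\end{proof}

\section{Identities of almost linear length}\label{sec:upper}
If $A,B\in\ut{n}$, then $AB$ and $BA$ have the same diagonal. As in \cite{I14,O15,CKKMO}, we therefore look for words which agree on pairs of matrices with equal diagonals, and afterwards substitute $a\mapsto ab$, $b\mapsto ba$. As in \cite{I14}, we compare entries by rerouting an optimal path through its heaviest loop. The saving comes from the following notion, which does not require a word to contain all short factors.

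\begin{definition}
Let $D$ be a positive integer. Write $x\Rightarrow_D y$ if, whenever fewer than $D$ positions of the word $x$ are marked, one can obtain $y$ from $x$ by deleting unmarked letters.
\end{definition}

This relation is reflexive and transitive, and is preserved by multiplying on either side by a fixed word. Note also that $a^{D-1+e}\Rightarrow_D a^{D-1}$ for all $e\geq0$.

\begin{lemma}\label{lem:amplify}
Let $k\geq1$ and $e\geq0$. Suppose that $U^2\Rightarrow_D U$ and that $U$ ends with $a^{kD-1}$. Then the word $V=U^{2k}a^e$ satisfies $V^2\Rightarrow_{kD}V$.
\end{lemma}
\begin{proof}
If $(U^2)^k$ has fewer than $kD$ marks, then one of its $k$ squares has fewer than $D$. Hence $U^{2k}\Rightarrow_{kD}U^{2k-1}$. Also $Ua^e\Rightarrow_{kD}U$, since $U$ ends with $a^{kD-1}$. Using the second relation once and the first $2k$ times, we get
$$V^2=U^{2k}a^eU^{2k}a^e\;\Rightarrow_{kD}\;U^{4k}a^e\;\Rightarrow_{kD}\;U^{2k}a^e=V.$$
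\end{proof}

\begin{proposition}\label{prop:identity}
Suppose that $U\in\{a,b\}^+$ ends with $a^{n-1}$ and that $U^2\Rightarrow_nU$. Put
$$w=U^3\,a\,U^2,\qquad v=U^2\,a\,U^3.$$
Then $\varphi(w)=\varphi(v)$ for every morphism $\varphi:\{a,b\}^+\to\ut{n}$ such that $\varphi(a)$ and $\varphi(b)$ have the same diagonal.
\end{proposition}
\begin{proof}
We first claim that each prefix of either word reduces under $\Rightarrow_n$ to a prefix of the other, and likewise for suffixes. This is trivial for prefixes and suffixes of length at most $2|U|$, so consider longer ones.
\begin{itemize}
\item In a prefix of $w$, replace the initial $U^2$ by $U$. The result is a prefix of $U^2aU^2$, and hence of $v$.
\item In a suffix of $v$, replace the final $U^2$ by $U$. The result is a suffix of $U^2aU^2$, and hence of $w$.
\item In a prefix of $v$, use $Ua\Rightarrow_nU$ to reach a prefix of $U^5$. Then replace the initial $U^2$ by $U$ until a prefix of $U^3$ remains.
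\item A suffix of $w$ is either a suffix of $a^{n-1}U^2$, and hence of $v$, or else ends with $a^nU^2$. In the latter case use $a^n\Rightarrow_na^{n-1}$ to reach a suffix of $U^5$. Then replace the final $U^2$ by $U$ until a suffix of $U^3$ remains.
\end{itemize}
This proves the claim.

Suppose that the entry $\varphi(w)_{ij}$ is finite. It is the weight $\sum_t\varphi(w_t)_{i_{t-1}i_t}$ of some path $i=i_0\leq i_1\leq\dots\leq i_{|w|}=j$. Mark the positions $t$ with $i_{t-1}<i_t$. There are fewer than $n$ of them, and $|w|\geq n$. At each unmarked position the path follows a loop, whose weight does not depend on the letter read. Choose an unmarked position $t$ whose loop has the greatest weight, and write $w=xy$ with $|x|=t$.

By the claim, we may delete unmarked letters from $x$ and $y$ to obtain a prefix $x'$ and a suffix $y'$ of $v$. Since $|v|=|w|$, we have $v=x'zy'$, where $|z|$ is the number of deleted letters. Read $x'$ and $y'$ along the surviving steps of the old path, and read $z$ along the loop at $i_t$. Each deleted loop has been replaced by one of at least the same weight, so $\varphi(v)_{ij}\geq\varphi(w)_{ij}$. The same argument with $w$ and $v$ exchanged gives equality.
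\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(i)}]
Let $J$ be the least positive integer with $2^{J(J+1)/2}\geq n$. Put $D_0=1$ and $D_{j+1}=k_jD_j$, where
$$k_j=2^{j+1}\quad(0\leq j<J-1),\qquad k_{J-1}=\lceil n/D_{J-1}\rceil\leq2^J,\qquad k_J=1.$$
Then $n\leq D_J<2n$. Define
\begin{equation}\label{eqn:words}
U_0=b\,a^{D_1-1},\qquad U_{j+1}=U_j^{2k_j}\,a^{D_{j+2}-1}\quad(0\leq j<J).
\end{equation}
Trivially $U_0^2\Rightarrow_1U_0$, and each $U_j$ ends with $a^{k_jD_j-1}$. So Lemma \ref{lem:amplify} gives $U_j^2\Rightarrow_{D_j}U_j$ for all $j\leq J$, and Proposition \ref{prop:identity} applies to $U=U_J$. Its two words are distinct because $U$ begins with $b$. The injective substitution $a\mapsto ab$, $b\mapsto ba$ turns them into a nontrivial identity for $\ut{n}$ of length $10|U_J|+2$.

The ratios $r_j=|U_j|/D_j$ satisfy $r_0=k_0$ and $r_{j+1}\leq2r_j+k_{j+1}$, whence
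$$r_J\leq\sum_{j=0}^J2^{J-j}k_j\leq J2^{J+1}+1.$$
The length is therefore at most $20n(J2^{J+1}+1)+2\leq51\,nJ2^J$. By minimality, $J<\sqrt{2\log n}+1\leq(1+\sqrt2)\sqrt{\log n}$. As $102(1+\sqrt2)<250$, the bound follows.
\end{proof}

\begin{example}
For $n=8$ the construction gives $U=((ba)^4a^7)^8a^7$ and an identity of length $1272$. For $n=1024$ the words \eqref{eqn:words} have lengths $2$, $15$, $183$, $3951$ and $127\,455$, and the identity has length $1\,274\,552$.
\end{example}

\section{Markers and dense words}\label{sec:markers}
\subsection{Markers}
A \emph{partial word} $P$ is a map from a finite nonempty set $\dom P\subset\mathbb{Z}$ to $\Sigma$. Its \emph{size} is $|P|=|\dom P|$, and its \emph{width} is $\wid(P)=\max\dom P-\min\dom P+1$. We write $P+e$ for its translate by $e$, and regard ordinary words as partial words whose domain is an interval. An \emph{occurrence} of $P$ in a finite or bi-infinite word $z$ is an integer $x$ with $z_{x+i}=P(i)$ for all $i\in\dom P$. Occurrences are \emph{separated} if they differ pairwise by at least $\wid(P)$.

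\begin{definition}\label{defn:marker}
The \emph{markers} of $z$ form the smallest family of partial words with the following two properties.
\begin{itemize}
\item[(M1)] Every partial word of size one occurring in $z$ is a marker.
\item[(M2)] Let $P$ and $Q$ be markers with a common occurrence, and let $i\in\dom P$ and $j\in\dom Q$ with $i\leq j$. If there is no integer $0<e<j-i$ for which $P$ and $Q-e$ have a common occurrence, then $P\cup Q$ is a marker.
\end{itemize}
\end{definition}

The condition in (M2) says that $Q$ cannot be slid to the left while keeping its position $j$ to the right of $i$. It is vacuous when $j-i\leq1$. Thus every factor of $z$ is a marker, and so is the union of two markers which share a position and have a common occurrence. Translates of markers are markers. Note also that the markers of width at most $m$ are determined by the factors of $z$ of length at most $2m$.

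The \emph{greedy} occurrences $x_1<x_2<\cdots$ of $P$ in a finite word are defined by taking $x_1$ to be the least occurrence, and $x_{k+1}$ to be the least occurrence which is at least $x_k+\wid(P)$.

\begin{lemma}\label{lem:greedy}
Let $P$ be a marker of a finite word $w$, let $x_1,\dots,x_t$ be its first $t$ greedy occurrences, and put $C=\bigcup_{k=1}^t(x_k+\dom P)$. Then $C$ is extreme. If $P$ occurs in $w[I]$ for a gap $I$ of $C$, then $I$ lies to the right of $C$ and there are more than $t$ greedy occurrences.
\end{lemma}
\begin{proof}
We first prove the following by induction on Definition \ref{defn:marker}. If $x$ is an occurrence of a marker $P$, and $x+\dom P$ is a convex combination with positive coefficients of embeddings of the word spelt by $P$, then all these embeddings are translates of $\dom P$.

This is clear in (M1). In (M2), by induction each embedding restricts to translates $y+\dom P$ and $y-e+\dom Q$, for some integers $y$ and $e$. If $i=j$, then $e=0$. If $i<j$, then $e<j-i$ because embeddings are increasing, and so $e\leq0$ by the condition in (M2). The weighted average of the values of $e$ is $0$, so again all of them vanish.

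Now write $C$ as a convex combination of embeddings with positive coefficients. By the above, each of them consists of copies of $P$ at separated occurrences $y_1<\dots<y_t$. Then $y_k\geq x_k$ for all $k$, and averaging gives $y_k=x_k$. Thus $C$ is extreme.

Finally, every occurrence $y$ satisfies $x_k\leq y<x_k+\wid(P)$ for some greedy occurrence $x_k$. The interval spanned by $y+\dom P$ then contains $x_k+\max\dom P$. If this interval lies in a gap of $C$, it follows that $k>t$.
\end{proof}

The mirror image of this lemma, for occurrences chosen greedily from the right, follows in the same way.

\subsection{From an identity to a periodic word}
\begin{definition}
Let $H$ and $m$ be positive integers. A periodic bi-infinite word $Z$ is \emph{$(H,m)$-dense} if it has no period $p\leq m$, and each of its markers $P$ of width at most $m$ has a periodic set of separated occurrences of density at least $1/(H|P|)$.
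\end{definition}

\begin{proposition}\label{prop:dense}
Let $d$ be a sufficiently large integer, let $G\leq d^{1/4}$ be a positive integer, and put $m=\lfloor d^{1/3}\rfloor$. If there are distinct words $w\approx_d v$ of length at most $Gd$, then there is a $(40G,m)$-dense word.
\end{proposition}
\begin{proof}
\emph{Step 1: removing rare factors.} Call a factor $f$ of $w$ of length $2m$ \emph{rare} if it has at most $d/(8m)$ occurrences. For such $f$, let $C_f$ be the set of positions covered by all its greedy occurrences. It is extreme and has size at most $d/4$. Fix a position at which $w$ and $v$ differ. By Lemma \ref{lem:cut}(ii) it lies in no $C_f$. Let $I$ be the maximal interval around it which meets no $C_f$.

The interval $I$ is a gap of a union of at most two of the sets $C_f$, one for each end. Lemma \ref{lem:cut} shows that $x=w[I]$ and $y=v[I]$ are distinct words with $x\approx_{d/2}y$. By Lemma \ref{lem:greedy}, no rare factor occurs in $x$. So $x$ has at most $8Gm$ distinct factors of length $2m$.

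\emph{Step 2: removing sparse markers.} Put $\Lambda=32Gm$. Call a marker $P$ of $x$ of width at most $2m$ \emph{sparse} if the prefix or the suffix of $x$ of length $\Lambda$ does not contain $t=\lceil2m/|P|\rceil$ separated occurrences of $P$. Suppose that $x\approx_{d'}y$ with $d'\geq d/4$, and that $P$ is sparse, say in the prefix. Let $C$ be the set covered by the first $t$ greedy occurrences of $P$ in $x$, or by all of them if there are fewer. Then $C$ is extreme and $|C|\leq4m$. Replace $x$ and $y$ by their restrictions to a gap of $C$ on which they differ. The new words are related by $\approx_{d'-4m}$.

By Lemma \ref{lem:greedy} one of two things has happened. Either $P$ no longer occurs, so that $x$ has fewer distinct factors of length $2m$ than before. Or the gap lies to the right of the $t$-th greedy copy of $P$, so that $x$ has lost at least $\Lambda$ letters.

Repeat this operation as long as the current word $x$ has a sparse marker. There can be at most $8Gm+Gd/\Lambda$ rounds, and together they decrease $d'$ by at most
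$$4m\left(8Gm+\frac{d}{32m}\right)\leq32d^{11/12}+\frac d8<\frac d4.$$
Hence $d'$ stays above $d/4$. We end with distinct words $x\approx_{d/4}y$ such that $x$ has no sparse marker. By Lemma \ref{lem:cut}(iii), $|x|>d/4>2\Lambda$.

\emph{Step 3: closing up.} Consider the Rauzy graph of $x$. Its vertices are the factors of length $2m-1$, and each factor of length $2m$ is an edge from its prefix to its suffix. Factors are markers, so the prefix of $x$ of length $\Lambda$ describes a walk through every edge. So does the suffix of length $\Lambda$. In particular, $x$ returns to its initial vertex after the first of these walks has ended. We can therefore close up that walk by a path of at most $8Gm$ edges.

The closed walk has length between $\Lambda/2$ and $40Gm$. Repeating it spells a periodic word $Z$ with the same factors of length at most $2m$ as $x$, and hence with the same markers of width at most $m$. The copies of the prefix of length $\Lambda$ which begin at every second repetition do not overlap. Each contains at least $2m/|P|$ separated occurrences of such a marker $P$. This gives density at least $1/(40G|P|)$.

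Lastly, apply Lemma \ref{lem:cut}(iii) at the first position where $x$ and $y$ differ. It yields a word $f$ of length $2m-1$ and distinct letters $a,b$ such that $fa$ and $fb$ are both factors of $x$, and so of $Z$. Thus $Z$ has no period $p\leq m$.
\end{proof}

\section{The lower bound}\label{sec:lower}
Throughout this section $Z$ is an $(H,m)$-dense word, with $H\geq\max\{10^7,\log m\}$. We shall show that $\log m\leq120(\log H)^2$. Write $\mu(P)$ for the density of the set of all occurrences of $P$ in $Z$. Separated occurrences have density at most $1/\wid(P)$, so every marker $P$ of width at most $m$ satisfies
\begin{equation}\label{eqn:dense}
\mu(P)\geq\frac1{H|P|},\qquad\wid(P)\leq H|P|.
\end{equation}

\subsection{Rare partial words with few letters}
Our first lemma uses only that $Z$ has no short period. The partial word which it produces need not be a marker.

\begin{lemma}\label{lem:few}
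Let $2\leq R\leq m/20$. There is a partial word $E$ occurring in $Z$ with
$$|E|\leq\log R+3,\qquad\wid(E)\leq18R,\qquad(\wid(E)+R/100)\,\mu(E)\leq0.97.$$
\end{lemma}
\begin{proof}
A \emph{return} of a factor $W$ is the distance between two consecutive occurrences. The mean return is $1/\mu(W)$. Say that $W$ \emph{forces} $V$ if $W$ is a prefix of $V$ and they have the same occurrences. Every return of $W$ is then a period of $V$. On the other hand,
\begin{equation}\label{eqn:force}
\mbox{if $W$ forces $V$, then $V$ has no period }p\leq\min\{m,|V|-|W|\}.
\end{equation}
Indeed, otherwise an occurrence of $V$ at $x$ would give one of $W$, and so of $V$, at $x+p$. Iterating, $Z$ would have period $p$.

We construct factors $W_0,W_1,\dots$, with $W_0$ empty, and write $\ell_j=|W_j|$ and $T_j=1/\mu(W_j)$, where $T_0=1$. Suppose that $T_j\leq m$, and let $p_j\leq T_j$ be the least return of $W_j$. By \eqref{eqn:force} there is a longest word $V_j$ forced by $W_j$, and $|V_j|<\ell_j+p_j$. At least two different letters follow $V_j$ in $Z$. Append the least frequent of them to $V_j$ to obtain $W_{j+1}$. Then $T_{j+1}\geq2T_j$, and by induction
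\begin{equation}\label{eqn:halve}
\ell_{j+1}\leq\ell_j+p_j\leq2T_j\leq T_{j+1}.
\end{equation}
Again by induction, the restriction $E_j$ of $W_j$ to the $j$ positions $\ell_1,\dots,\ell_j$ has the same occurrences as $W_j$.

Let $i$ be least with $T_i\geq R$. Then $1\leq i\leq\log R+1$ and $\ell_i<2R$. We claim that $\ell_j\leq0.96\,T_j$ for some $j\in\{i,i+1,i+2\}$. While this inequality fails we have $T_j<\ell_j/0.96$ and $\ell_{j+1}<3\ell_j$. So the construction can be continued as far as needed, and the lengths involved are less than $18R$. For the first $j$ satisfying the claim, $E=E_j$ has the required properties.

Suppose that the claim is false, and put $T=T_{i+1}$, $V=V_{i+1}$ and $p=p_{i+1}$. By \eqref{eqn:halve} we have $T_j>0.48\,T_{j+1}$ for $j=i,i+1$. Hence
$$\ell_i-\ell_{i-1}>0.96\,T_i-T_i/2>T/5,\qquad \ell_{i+2}>1.92\,T,\qquad p\geq\ell_{i+2}-\ell_{i+1}>0.92\,T.$$

If $W_{i+1}$ had a return $p'$ with $p<p'\leq p+T/5$, then $p$ and $p'$ would be periods of $V$. So $p'-p$ would be a period of the prefix of $V$ of length $|V|-p$. This length exceeds $0.92\,T-1\geq\ell_i-1=|V_{i-1}|$. Thus $V_{i-1}$ would have the period $p'-p<\ell_i-\ell_{i-1}$, contrary to \eqref{eqn:force}. Every return of $W_{i+1}$ other than $p$ therefore exceeds $p+T/5$.

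Since $p\leq|V|$, the occurrences of $V$ at which the next return is $p$ are all followed by the same letter. Any other letter following $V$ does so at a proportion at least $T/T_{i+2}>0.48$ of the occurrences. The mean return is thus greater than $0.92\,T+0.48\,T/5>T$, a contradiction.
\end{proof}

\subsection{Tracks}
In Lemma \ref{lem:amplify} we multiplied $D$ by $k$ at the price of $2k$ copies of $U$. The lower bound shows that some such loss is unavoidable. The reason is that a marker which fills more than half of a stretch of the word cannot fit into that stretch twice. To exploit this we count overlapping occurrences only once.

\begin{definition}
A \emph{track} is a marker $B$ together with positions $\alpha\leq\beta$ in $\dom B$, such that $|x-y|\leq\beta-\alpha$ is an equivalence relation on the occurrences of $B$. The least element of each class is a \emph{leader}. If the leaders have density $\sigma$, then the \emph{cost} of the track is $\Phi=|B|\sigma$. Its size and width are those of $B$.
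\end{definition}

Taking $\alpha=\beta$ makes any marker $P$ into a track of cost $|P|\mu(P)$. Separated occurrences lie in different classes, so
\begin{equation}\label{eqn:cost}
\mbox{every track of width at most $m$ has cost at least }1/H.
\end{equation}

\begin{proposition}\label{prop:step}
Suppose that there is a track of size $c\leq m/H^5$, width at most $m$ and cost $\Phi\leq1$. Then there is a track of size at most $H^5c$, width at most $m$ and cost at most $0.97\,\Phi$.
\end{proposition}

We need some preparation. Let $(B,\alpha,\beta)$ be the given track, translated so that $\min\dom B=0$, and put $\omega=\wid(B)$. By \eqref{eqn:dense}, $\omega\leq Hc$. List the leaders in increasing order as $s_i$, $i\in\mathbb{Z}$, and put $\delta_i=s_{i+1}-s_i$. By the definition of a track,
\begin{equation}\label{eqn:next}
s_{i+1}\mbox{ is the least occurrence of $B$ greater than }s_i+\beta-\alpha.
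\end{equation}
The sequence $(\delta_i)$ is periodic. We may therefore choose the indexing so that $\delta_0\delta_1\delta_2\cdots$ is lexicographically least among all tails $\delta_i\delta_{i+1}\cdots$. Let $\lambda(i)\leq\infty$ be the length of the longest common prefix of the tails at $i$ and at $0$. Thus
\begin{equation}\label{eqn:lex}
\lambda(i)\geq k\quad\mbox{implies}\quad\delta_{i+k}\geq\delta_k,
\end{equation}
with strict inequality exactly when $\lambda(i)=k$. Put $t_k=\delta_0+\dots+\delta_{k-1}$ and $K=10^4H^2$.

\begin{lemma}\label{lem:prefix}
For an integer $0\leq k\leq\lambda(i)$, let $P_{i,k}$ be the restriction of $Z$ to
$$[s_i-\omega,s_i+\omega)\;\cup\;\bigcup_{j=1}^k(s_{i+j}+\dom B),$$
translated by $-s_i$. Then $P_{i,k}$ is a marker of size at most $(k+2H)c$, and each of its occurrences is a leader $s_{i'}$ with $\lambda(i')\geq k$. If $k\leq K$, then $\wid(P_{i,k})\leq H(k+2H)c\leq m/2$.
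\end{lemma}
\begin{proof}
The bound on the size is clear, and $H(K+2H)c\leq H^5c/2\leq m/2$. We prove the rest by induction on $k$. The partial word $P_{i,0}$ is a factor of length $2\omega$. It shows that $B$ occurs at $0$ and at none of the preceding $\beta-\alpha<\omega$ integers. So its occurrences are leaders.

Let $k<\lambda(i)$. We have $P_{i,k+1}=P_{i,k}\cup(B+t_{k+1})$, and $P_{i,k}$ contains $B+t_k$. Let $s_{i'}$ be an occurrence of $P_{i,k}$. By \eqref{eqn:next}, the least occurrence of $B$ greater than $s_{i'}+t_k+\beta-\alpha$ is $s_{i'}+t_k+\delta_{i'+k}$. By \eqref{eqn:lex}, this is at least $s_{i'}+t_{k+1}$. Hence (M2) applies to the positions $t_k+\beta<t_{k+1}+\alpha$, and $P_{i,k+1}$ is a marker. Moreover it occurs at $s_{i'}$ only if $\delta_{i'+k}=\delta_k$, that is, only if $\lambda(i')\geq k+1$.

Suppose also that $k<K$. Distinct occurrences $s_{i'}$ of $P_{i,k}$ give disjoint intervals $[s_{i'+k},s_{i'+k+1})$, each of length at least $\delta_k$. So $\delta_k\leq1/\mu(P_{i,k})\leq H(k+2H)c$ by \eqref{eqn:dense}. It follows that $\wid(P_{i,k+1})=\wid(P_{i,k})+\delta_k\leq m$. Applying \eqref{eqn:dense} to $P_{i,k+1}$ now gives the stated bound on its width.
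\end{proof}

Let $q$ be the least positive integer with $q+\lambda(q)\geq K$. Equivalently, $q\leq K$ is the least period of $\delta_0\cdots\delta_{K-1}$. The next lemma is a form of standard facts on prefixes of Lyndon words \cite{Duval}.

\begin{lemma}\label{lem:nested}
Any two of the intervals $I_i=[i,\,i+\min\{\lambda(i),q\})$ are nested or disjoint. In particular, the leaders $s_i$ with $\lambda(i)\geq q$ have density at most $\sigma/q$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eqn:nested}
i<i'\leq i+\lambda(i)<\infty\quad\mbox{implies}\quad i'+\lambda(i')\leq i+\lambda(i).
\end{equation}
Put $k=\lambda(i)$ and $p=i'-i$, and suppose that $\lambda(i')>k-p$. For $0\leq j<k-p$ we have $\delta_{p+j}=\delta_{i'+j}=\delta_j$. So $\lambda(p)\geq k-p$, and \eqref{eqn:lex} gives $\delta_k\geq\delta_{k-p}$. But $\delta_{k-p}=\delta_{i+k}>\delta_k$, a contradiction.

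For $0<p<q$ we have $p+\lambda(p)<K\leq q+\lambda(q)$, so \eqref{eqn:nested} forces $p+\lambda(p)<q$.

Now let $i<i'$ with $i'\in I_i$. If $\lambda(i)<q$, then $I_{i'}\subseteq I_i$ by \eqref{eqn:nested}. If $\lambda(i)\geq q$, put $p=i'-i$. The tails at $i'$ and at $p$ agree for $q-p>\lambda(p)$ terms. Hence $\lambda(i')=\lambda(p)<q-p$, and again $I_{i'}\subseteq I_i$. For the last statement, note that distinct intervals $I_i$ of length $q$ must be disjoint.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:step}}]
There are three cases. In the first two, the bounds on size and width follow at once from Lemma \ref{lem:prefix} and $H\geq10^7$, so we only check the cost.

\smallskip
\noindent(I) \emph{Suppose that $q\geq100H$.} Let $\theta$ be the density of the leaders $s_i$ with $\lambda(i)\geq q$. If $q\theta\leq2\sigma/3$, then $P_{0,q}$ gives a track of cost at most $1.02\,qc\,\theta\leq0.68\,\Phi$.

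Assume then that $q\theta>2\sigma/3$, and put $k=\lfloor q/2\rfloor+1$. Among the intervals $I_i$ of length at least $k$, call the maximal ones \emph{bins}. By Lemma \ref{lem:nested} the bins are disjoint. Their lengths lie between $k$ and $q$, and every $I_i$ of length $q$ is a bin. Let $\nu$ be the density of the leaders $s_i$ for which $I_i$ is a bin. Counting the indices covered by bins gives $q\theta+k(\nu-\theta)\leq\sigma$. Since $q-k\geq0.49\,q$, we obtain
$$k\nu\leq\sigma-(q-k)\theta<0.68\,\sigma.$$

Equip $P_{0,k}$ with the positions $\alpha'=t_1+\alpha$ and $\beta'=t_k+\beta$. Consecutive leaders differ by more than $\beta-\alpha$, so for two occurrences $s_i<s_{i'}$ of $P_{0,k}$ we have
$$s_{i'}-s_i\leq\beta'-\alpha'\;\Longleftrightarrow\;s_{i'+1}\leq s_{i+k}+\beta-\alpha\;\Longleftrightarrow\;i'<i+k.$$
The last condition says that $[i,i+k)$ meets $[i',i'+k)$. Each of these intervals lies in a bin. As $2k>q$, they meet if and only if they lie in the same bin. So $(P_{0,k},\alpha',\beta')$ is a track with at most one leader for each bin. Its cost is at most $(k+2H)c\,\nu\leq1.04\,kc\,\nu<0.71\,\Phi$.

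\smallskip
In the remaining cases $q<100H$. Put $\tau=t_q$, and note that $\tau\leq\wid(P_{0,q})\leq102H^2c$.

\smallskip
\noindent(II) \emph{Suppose that $q<100H$ and $\lambda(q)<\infty$.} Put $N=q+\lambda(q)\geq K$. The word $\delta_0\cdots\delta_{N-1}$ has period $q$, and $\delta_N\neq\delta_{N-q}$. Hence $\lambda(jq)=N-jq$ for $1\leq j\leq N/q$. Let $M=\lceil1000H^2/q\rceil$, so that $8Mq\leq K$. For each $j$ with $M\leq j<8M$, the function $\lambda$ therefore takes a value $k_j$ in $[jq,(j+1)q)$.

Let $\theta_j$ be the density of the leaders $s_i$ with $\lambda(i)=k_j$. Lemma \ref{lem:nested} gives $\sum_j\theta_j\leq\sigma/q$, whereas
$$\sum_j\frac1{k_j}\geq\frac1q\sum_{j=M+1}^{8M}\frac1j\geq\frac3{2q}.$$
So $k_j\theta_j\leq2\sigma/3$ for some $j$. Put $k=k_j$ and choose $i$ with $\lambda(i)=k$.

We have $\beta-\alpha<\delta_k<\delta_{i+k}$, so by \eqref{eqn:next} the marker $B$ does not occur at $s_{i+k}+\delta_k$. Adjoin to $P_{i,k}+s_i$ the factor of $Z$ on $[s_{i+k},\,s_{i+k}+\delta_k+\omega)$, with which it shares the position $s_{i+k}$, and translate back by $-s_i$. This gives a marker $P$ which records that absence of $B$. Every occurrence of $P$ is therefore a leader $s_{i'}$ with $\lambda(i')$ exactly $k$, and $\mu(P)\leq\theta_j$. Since $\delta_k\leq\tau$, the adjoined factor has length at most $103H^2c$. Thus $|P|\leq(k+105H^2)c\leq1.105\,kc$, and $|P|\mu(P)<0.74\,\Phi$.

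\smallskip
\noindent(III) \emph{Suppose that $q<100H$ and $\lambda(q)=\infty$.} Now the whole sequence $(\delta_i)$ has period $q$. So $s_{jq}=s_0+j\tau$ for all $j\in\mathbb{Z}$, and $\Phi=qc/\tau$. We use the leaders as a ruler, by means of which any partial word occurring in $Z$ can be extended to a marker.

Put $R=10^5H^4c$, so that $20R\leq H^5c\leq m$. Take $E$ as in Lemma \ref{lem:few}, translated so that it is a restriction of $Z$. After shifting the indices of the leaders by a multiple of $q$, we have $s_0\leq\min\dom E<s_q$. Let $k$ be the largest multiple of $q$ with $s_k\leq\max\dom E$. Then $kc\leq\Phi\wid(E)+qc$.

Start with the marker $P_{0,k}+s_0$. For each $x\in\dom E$, adjoin the factor of $Z$ on $[s_{jq},x]$, where $j$ is greatest with $s_{jq}\leq x$. This factor has length at most $\tau$, and it shares the position $s_{jq}$ with $P_{0,k}+s_0$. We obtain a marker $P$ containing $E$. Using $|E|+1\leq\log R+4\leq\log m\leq H$, and then $\Phi\geq1/H$, we find
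$$|P|\leq\Phi\wid(E)+(q+2H)c+|E|\tau\leq\Phi\wid(E)+102H^3c\leq\Phi\,(\wid(E)+R/100).$$
As $\mu(P)\leq\mu(E)$, it follows that $|P|\mu(P)\leq0.97\,\Phi$. Finally, both $|P|$ and $\wid(P)\leq\wid(E)+\tau+2\omega$ are at most $19R\leq H^5c\leq m$.
\end{proof}

\begin{corollary}\label{cor:dense}
If there is an $(H,m)$-dense word with $H\geq\max\{10^7,\log m\}$, then $\log m\leq120(\log H)^2$.
\end{corollary}
\begin{proof}
A single letter gives a track of size $1$ and cost at most $1$. Starting from it, we may apply Proposition \ref{prop:step} a total of $j=\lfloor\log m/(5\log H)\rfloor$ times. By \eqref{eqn:cost}, $0.97^j\geq1/H$, and so $j\leq23\log H$. Hence $\log m<5\log H\,(23\log H+1)\leq120(\log H)^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(ii)}]
Let $n$ be large, and suppose that $w\sim_nv$ is a nontrivial identity of length less than $n\cdot2^{\sqrt{\log n}/20}$. Put $d=n-1$ and $G=\lceil2^{1+\sqrt{\log n}/20}\rceil$. Then $|w|\leq Gd$ and $G\leq d^{1/4}$, and $w\approx_dv$ by \eqref{eqn:project}. Proposition \ref{prop:dense} gives an $(H,m)$-dense word with $H=40G$ and $m=\lfloor d^{1/3}\rfloor$. For large $n$ we have $H\geq\max\{10^7,\log m\}$, so Corollary \ref{cor:dense} yields
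$$\left(\tfrac13+o(1)\right)\log n=\log m\leq120(\log H)^2=\left(\tfrac3{10}+o(1)\right)\log n.$$
This is a contradiction.
\end{proof}

\section{Adjacent swaps and the Structural Theorem}\label{sec:swap}
Any nontrivial identity in two letters can be recoded so that no adjacent swap is available.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:swap}}]
Let $w\sim_nv$ be the image of the identity of Theorem \ref{thm:main}(i) under the injective substitution $a\mapsto a^3b^3$, $b\mapsto a^4b^4$. Then $w\neq v$, and these words have length $n^{1+o(1)}$.

Define the height of a word $x$ to be $|x|_a-|x|_b$. For any word $z$, consider the face of $N_{ba}(z)$ on which the second content vector vanishes. It is the convex hull of the contents of the words $x$ such that $xba$ is a prefix of $z$. The word $w$ is a product of blocks $a^kb^k$ with $k\in\{3,4\}$, so for $z=w$ all such $x$ have height $1$.

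Let $w'$ be obtained from $w$ by one swap. If the swap is at the centre of a block, then that block becomes $a^{k-1}\,ba\,b^{k-1}$, and the displayed $ba$ follows a prefix of height $k-1\geq2$. Otherwise the swap is at the junction of two blocks, where it changes $bbaa$ into $baba$. The first $ba$ here follows a prefix of height $2$. In both cases $N_{ba}(w')\neq N_{ba}(w)$. By Theorem \ref{thm:signature}, $w'\not\sim_3w$ and $w'\not\sim_nw$.
\end{proof}

Together with \cite[Corollary 4.4]{JT}, this shows that for $n\geq2$ the assertions of \cite[Conjectures 6.2 and 6.3]{JT} hold precisely when $n=2$.

\section{Summary}\label{sec:summary}
The shortest nontrivial identity of $\ut{n}$ has length $n\cdot2^{\Theta(\sqrt{\log n})}$. Both bounds come from a recursion with on the order of $\sqrt{\log n}$ levels, each of which accounts for a constant factor. We have not determined the constant in the exponent. Our results place it between $1/20$ and $\sqrt2$, and we have not optimised the first of these numbers. We expect, but have not proved, that the factor $2$ lost in Lemma \ref{lem:amplify} cannot be reduced.

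\begin{conjecture}
As $n\to\infty$, we have $\log(L(n)/n)=(1+o(1))\sqrt{2\log n}$.
\end{conjecture}

\end{document}
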